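\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}

\begin{document}

\title{A Short Proof of Equidistribution\\ for Zeros of Random Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $B_k$ be the Szeg\H{o}, Bergman or Faber polynomials of a Jordan domain with analytic boundary, and let $A_k$ be non-trivial i.i.d.\ complex random variables. Pritsker and Ramachandran proved that the zeros of $\sum_{k=0}^n A_kB_k$ are almost surely equidistributed according to the equilibrium measure exactly when $\E[\log^+|A_0|]<\infty$. We give a short proof that uses only textbook tools. Sufficiency comes from the mean value inequality and Cauchy's estimate for a Laurent coefficient, and necessity comes from Jensen's formula.
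\end{abstract}

\section{Introduction}

The study of complex zeros of the Kac polynomials $P_n(z)=\sum_{k=0}^n A_kz^k$ goes back to Hammersley and to Shparo and Shur; see \cite{IZ} for the history. To a polynomial $P_n$ of degree at most $n$ we attach the \emph{zero counting measure}
\[
\tau_n=\frac1n\sum_{P_n(z)=0}\delta_z,
\]
where zeros are repeated according to multiplicity, and $\tau_n=0$ if $P_n\equiv0$. Suppose that the $A_k$ are i.i.d.\ and \emph{non-trivial}, that is, $\P(A_0=0)<1$. Ibragimov and Zaporozhets \cite{IZ} showed that $\tau_n$ tends weakly to the uniform measure on the unit circle almost surely (a.s.) if and only if $\E[\log^+|A_0|]<\infty$. Fern\'andez \cite{Fe} then derived the sufficiency from the deterministic Carlson--Bourion theorem on sections of power series.

For random orthogonal polynomials, the limit is an equilibrium measure, as Shiffman and Zelditch \cite{SZ} found in the Gaussian case. Pritsker \cite{Pr} treated the Szeg\H{o}, Bergman and Faber bases of an analytic Jordan domain under assumptions that, for i.i.d.\ coefficients, amount to $\E[|\log|A_0||]<\infty$. Pritsker and Ramachandran \cite{PR} extended the exact criterion of \cite{IZ} to these bases. Their sufficiency proof rests on an equidistribution theorem of Grothmann \cite{Gr}. Its hypotheses are checked inside the domain by Hurwitz's theorem and uniqueness theorems for the three expansions, and outside by a recursive estimate that produces Ostrowski gaps, which a probabilistic lemma rules out. Necessity is obtained from Rouch\'e's theorem. Later Dauvergne \cite{Da} proved the criterion for general compact sets and asymptotically minimal bases, by a longer argument that uses a small ball theorem of Nguyen and Vu and Cartan's estimate. His result requires non-constant coefficients, while \cite{PR} does not.

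We prove the theorem of \cite{PR} without any of these tools. The idea is easiest to see for Kac polynomials. Write $M(t)=\max_{|z|=t}|P_n(z)|$ and fix $0<\rho<1<R$. The mean value inequality shows that the error in equidistribution, measured on a smooth test function, is at most a constant times
\[
\frac1n\log\frac{R^n\,M(1)^2}{M(\rho)\,M(R)}.
\]
If the logarithmic moment is finite, then $M(1)\le e^{o(n)}$. Both factors in the denominator are handled by Cauchy's estimate $M(t)\ge|A_j|t^j$, with an index $j$ for which $|A_j|$ is not small. We keep $j$ fixed for $t=\rho$, and take $j=n-o(n)$ for $t=R$. If the moment is infinite, then $A_nz^n$ is the largest term on $|z|=\rho$ for infinitely many $n$, and Jensen's formula leaves only $O(\log n)$ zeros near the unit circle. After a conformal change of variable, the three bases differ from monomials by geometrically small errors, so the same argument applies to them.

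\section{Zeros of Random Szeg\H{o}, Bergman and Faber Sums}

Let $G$ be a Jordan domain with analytic boundary $L$. Put $E=\overline G$ and $\Omega=\overline\C\setminus E$, and let $\mu_E$ be the equilibrium measure of $E$, a probability measure on $L$. Let $\Phi$ map $\Omega$ conformally onto $\{|w|>1\}\cup\{\infty\}$, with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$. The Szeg\H{o} and Bergman polynomials are orthonormal with respect to arclength on $L$ and area on $G$, respectively. The $k$-th Faber polynomial is the polynomial part of $\Phi^k$ at infinity. Throughout, $\{B_k\}_{k=0}^\infty$ is one of these three bases, with $\deg B_k=k$, and $\tau_n$ is the zero counting measure of
\[
P_n(z)=\sum_{k=0}^n A_kB_k(z).
\]

\begin{theorem}[Pritsker and Ramachandran \cite{PR}]\label{thm}
Let $\{A_k\}_{k=0}^\infty$ be non-trivial i.i.d.\ complex random variables. Then $\tau_n\to\mu_E$ weakly a.s.\ if and only if $\E[\log^+|A_0|]<\infty$.
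\end{theorem}

As in \cite{Fe} and \cite{PR}, the main work is deterministic. The next statement also shows that convergence fails with probability one when the moment is infinite.

\begin{proposition}\label{prop}
Let $\{A_k\}_{k=0}^\infty$ be complex numbers.\\
\textup{(i)} Suppose that $\limsup_{k\to\infty}|A_k|^{1/k}\le1$, and that for some $\delta>0$ the indices
\[
j_n=\max\{j\le n:\ |A_j|\ge\delta\}
\]
exist for large $n$ and satisfy $j_n/n\to1$. Then $\tau_n\to\mu_E$ weakly.\\
\textup{(ii)} If $\limsup_{k\to\infty}|A_k|^{1/k}=\infty$, then $\tau_n$ does not converge weakly to $\mu_E$.
\end{proposition}

One may equally normalize $\tau_n$ by $\deg P_n$. Indeed, $j_n\le\deg P_n\le n$ in (i), and the proof of (ii) uses only indices with $\deg P_n=n$. Our argument depends on the analyticity of $L$, and does not recover the general sets of \cite{Da}.

\section{Proofs}

The first lemma contains all the probability that we need. Its growth statements are standard, see \cite{IZ,Fe}.

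\begin{lemma}\label{lem1}
Let $\{A_k\}_{k=0}^\infty$ be non-trivial and i.i.d. The hypotheses of Proposition \ref{prop}\textup{(i)} hold a.s.\ if $\E[\log^+|A_0|]<\infty$, and the hypothesis of \textup{(ii)} holds a.s.\ otherwise.
\end{lemma}

\begin{proof}
For each $\eps>0$, the series $\sum_k\P(|A_k|>e^{\eps k})$ converges exactly when $\E[\log^+|A_0|]<\infty$. The Borel--Cantelli lemmas give both claims about $\limsup|A_k|^{1/k}$. Choose $\delta>0$ with $p=\P(|A_0|\ge\delta)>0$. By the strong law of large numbers, $N(n)=\#\{j\le n:|A_j|\ge\delta\}\sim pn$ a.s. Since $j_n\to\infty$ and $N(j_n)=N(n)$, we get $j_n/n\to1$.
\end{proof}

Because $L$ is analytic, the conformal maps of $G$ and $\Omega$ onto the unit disk $\D$ extend conformally across $L$ by reflection. In particular, $\Psi=\Phi^{-1}$ is univalent in a neighborhood of $\{|w|\ge s\}$ for some $s\in(0,1)$. For $t\ge s$, let $L_t=\Psi(\{|w|=t\})$ and let $\Omega_t$ be the exterior of this curve. Fix radii
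\[
s<r<\rho<1<R,
\]
so that $L_\rho\subset G$ and $L_R\subset\Omega$. We write $\|\cdot\|_K$ for the supremum norm on $K$ and $dm$ for area measure. Positive constants $c,C$ may change from line to line, but do not depend on the indices $j,k,n$.

The second lemma is an inequality of Erd\H{o}s--Tur\'an type; see \cite{AB} for that subject. It is a quantitative version, for analytic curves, of Grothmann's criterion \cite{Gr} combined with the interior condition used by Bloom \cite{Bl}.

\begin{lemma}\label{lem2}
For each $\chi\in C_c^\infty(\C)$ there is a constant $C_\chi$ such that every polynomial $P_n\not\equiv0$ of degree at most $n$ satisfies
\begin{equation}\label{ET}
\left|\int\chi\,d\tau_n-\int\chi\,d\mu_E\right|\le\frac{C_\chi}{n}\,\log\frac{R^n\,\|P_n\|_E^2}{\|P_n\|_{L_\rho}\|P_n\|_{L_R}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\log|\Phi|$ on $\Omega$ and $g=0$ on $E$. This is the Green function, so $\Delta g=2\pi\mu_E$ in the sense of distributions \cite{Ra}. Put
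\[
v=\log\|P_n\|_E+ng-\log|P_n|.
\]
The maximum principle, applied to $P_n$ in $G$ and to $P_n/\Phi^n$ in $\Omega$, shows that $v\ge0$. Moreover, $v$ is superharmonic in $G$ and in $\Omega$, including at infinity. Since $\Delta v=2\pi n(\mu_E-\tau_n)$, the left side of \eqref{ET} is at most $(2\pi n)^{-1}\|\Delta\chi\|_\C\int_Sv\,dm$, where $S=\operatorname{supp}\chi$.

Let $(D,K)$ be either $(G,L_\rho)$ or $(\Omega,L_R)$, and fix a conformal map $\varphi:D\to\D$. As $\varphi$ extends conformally across $L$, its derivative is bounded away from zero on $D\cap S$. For $a\in K$, the map $\varphi_a=(\varphi-\varphi(a))/(1-\overline{\varphi(a)}\varphi)$ satisfies
\[
|\varphi_a'|\ge\frac{1-|\varphi(a)|}{1+|\varphi(a)|}\,|\varphi'|\ge c\quad\text{on }D\cap S,
\]
with $c$ independent of $a$. The mean value inequality for $v\circ\varphi_a^{-1}$ at the origin gives
\[
c^2\int_{D\cap S}v\,dm\le\int_Dv\,|\varphi_a'|^2\,dm=\int_\D v\circ\varphi_a^{-1}\,dm\le\pi v(a).
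\]
Take for $a$ a point where $|P_n|$ attains its maximum on $K$. In the two cases, $v(a)$ equals $\log(\|P_n\|_E/\|P_n\|_{L_\rho})$ and $\log(R^n\|P_n\|_E/\|P_n\|_{L_R})$. Adding the two estimates proves \eqref{ET}, because $L$ has zero area.
\end{proof}

Set $h=1$, $h=\sqrt{\Phi'}$ or $h=\Phi'$ for the Faber, Szeg\H{o} or Bergman basis, respectively. The function $h$ is holomorphic and has no zeros on $\overline{\Omega_s}$, including at infinity, so $c\le|h|\le C$ there. The third lemma states the classical asymptotics of Faber, Szeg\H{o} and Carleman, see \cite{Su}, \cite[Chapter XVI]{Sz} and \cite[Chapter I]{Ga}. For completeness, we prove the three cases together by the usual comparison with weighted Faber polynomials.

\begin{lemma}\label{lem3}
Let $q=r/\rho<1$. For $k\ge0$ and $|w|\ge\rho$,
\[
(B_k/h)(\Psi(w))=\gamma_k\,w^k\,(1+\eps_k(w)),
\]
where $c\le|\gamma_k|\le C\sqrt{k+1}$, and $\eps_k$ is holomorphic with $\eps_k(\infty)=0$ and $|\eps_k(w)|\le Cq^k$.
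\end{lemma}

\begin{proof}
Let $F_k$ be the polynomial part of $h\Phi^k$ at infinity. Define $e_k=h\Phi^k$ on and outside $L_r$, and $e_k=0$ inside $L_r$. By Cauchy's formula,
\[
F_k(z)-e_k(z)=\frac1{2\pi i}\int_{L_s}\frac{h(\zeta)\Phi^k(\zeta)}{\zeta-z}\,d\zeta=O(r^k)
\]
uniformly on and outside $L_r$. Thus $F_k=O(r^k)$ on $L_r$, and hence inside $L_r$. It follows that $\|F_k-e_k\|_\C\le Cr^k$. We claim that
\begin{equation}\label{BF}
B_k=\gamma_k(F_k-Q_k),\qquad\deg Q_k<k,\qquad\|Q_k\|_{L_\rho}\le Cr^k,
\end{equation}
with $\gamma_k$ as stated. For the Faber basis, take $\gamma_k=1$ and $Q_k=0$.

In the other two cases, let $\sigma$ be the measure of orthogonality and let $\|\cdot\|$ be the norm of $L^2(\sigma)$. The map $\Phi$ carries $|h|^2d\sigma$, restricted to $\Omega_r$, to arclength on $|w|=1$ or to area on $r<|w|<1$. The powers of $w$ are orthogonal for both measures. If $\deg Q<k$, then the Laurent series of $(Q/h)\circ\Psi$ contains only powers below $w^k$, so $Q\perp e_k$. Let $Q_k$ be the orthogonal projection of $F_k$ onto the polynomials of degree less than $k$, which gives the identity in \eqref{BF}. Then $Q_k$ is also the projection of $F_k-e_k$, and so $\|Q_k\|\le Cr^k$. Cauchy's formula on $L$, or the mean value property in $G$, yields $\|Q_k\|_{L_\rho}\le Cr^k$. The bounds for $\gamma_k$ follow from
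\[
|\gamma_k|^{-1}=\|F_k-Q_k\|=\|e_k\|+O(r^k),\qquad \|e_k\|^2=2\pi\quad\text{or}\quad\frac{\pi(1-r^{2k+2})}{k+1}.
\]

By \eqref{BF}, the function $\eps_k=\big((F_k-e_k-Q_k)/e_k\big)\circ\Psi$ vanishes at infinity and is at most $Cq^k$ in modulus on $|w|=\rho$. The maximum principle extends this bound to $|w|\ge\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm} and Proposition \ref{prop}]
In view of Lemma \ref{lem1}, it is enough to prove the proposition. With $a_k=\gamma_kA_k$, Lemma \ref{lem3} gives
\begin{equation}\label{fn}
f_n(w):=(P_n/h)(\Psi(w))=\sum_{k=0}^na_kw^k(1+\eps_k(w)),\qquad|w|\ge\rho.
\end{equation}

(i) We have $\limsup|a_k|^{1/k}\le1$. Therefore $\sum_k|a_k|q^k<\infty$, and
\[
\|P_n\|_E=\|P_n\|_L\le C\sum_{k=0}^n|a_k|\le e^{o(n)}.
\]
The Laurent series of $w^k\eps_k(w)$ contains only powers below $w^k$, and its coefficients are at most $Cq^k$ in modulus, by Cauchy's estimate on $|w|=1$. So for $0\le j\le n$, the coefficient of $w^j$ in $f_n$ differs from $a_j$ by at most $C\sum_{k>j}|a_k|q^k$. This bound does not involve $n$ and tends to zero as $j\to\infty$, while $|a_j|\ge c\delta$ whenever $|A_j|\ge\delta$. Cauchy's estimate for $f_n$ on $|w|=t$ now gives constants $c>0$ and $j^*$ such that
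\[
\|P_n\|_{L_t}\ge c\,t^j\qquad\text{whenever } t\ge\rho,\quad j^*\le j\le n,\quad|A_j|\ge\delta.
\]
Use this with one fixed admissible $j$ for $t=\rho$, and with $j=j_n$ for $t=R$. We obtain
\[
\log\frac{R^n\,\|P_n\|_E^2}{\|P_n\|_{L_\rho}\|P_n\|_{L_R}}\le(n-j_n)\log R+o(n)=o(n).
\]
By Lemma \ref{lem2}, $\int\chi\,d\tau_n\to\int\chi\,d\mu_E$ for every $\chi\in C_c^\infty(\C)$. Since $\tau_n(\C)\le1=\mu_E(\C)$, this is weak convergence.

(ii) Following \cite{IZ} and \cite{PR}, we look at record indices. The sequence $|a_k|\rho^k$ is unbounded, so for infinitely many $n$ we have $|a_n|\rho^n>|a_k|\rho^k$ for all $k<n$. For such $n$, \eqref{fn} shows that $f_n(w)/(a_nw^n)$ is holomorphic for $|w|\ge\rho$, equals $1$ at infinity, and is at most $C(n+1)$ in modulus on $|w|=\rho$. Jensen's formula in the variable $\rho/w$ gives
\[
\sum_{f_n(w)=0,\ |w|>\rho}\log\frac{|w|}{\rho}\le\log\big(C(n+1)\big).
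\]
Fix $t\in(\rho,1)$. Each zero of $P_n$ in $\Omega_t$ contributes at least $\log(t/\rho)$ to this sum, so $\tau_n(\Omega_t)=O(\log n/n)$ along these indices. But $\Omega_t$ is an open set containing $L$, and weak convergence to $\mu_E$ would force $\liminf\tau_n(\Omega_t)\ge\mu_E(\Omega_t)=1$.
\end{proof}

\end{document}
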